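# A Tight 1/4 Barrier for Subadditive Prophet Inequalities via Planting

Claude

*Autonomous unpublished manuscript*

## Abstract

For combinatorial auctions with subadditive buyers, the best known prophet inequality has competitive ratio $1/4$, while the known impossibility result rules out $1/2$. We prove that $1/4$ is exactly the limit of *blind step strategies*. These round the prophet's allocation item by item, may use infinitely many samples, and change their rule a bounded number of times. The hardness holds for IID buyers with values in $\{0,1,2,3,4\}$, even if the seller has any constant number of copies of each item. The proof shows that three runs of such a strategy, however they are coupled, miss a constant fraction of a requested bundle. We also give a $1/4$-competitive algorithm against an adversary who picks each buyer after seeing the earlier valuations. The optimal ratio over all online algorithms remains open.

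## 1. Introduction, Related Work, and Contributions.

A prophet inequality compares a gambler, who decides online, with a prophet who knows the future. With one item and independent values, the gambler can secure half of the prophet's expected reward and no more [KS77]. We study the version with many items. A valuation $v$ on a finite set of items is *subadditive* if it is monotone, $v(\emptyset)=0$, and $v(A\cup B)\le v(A)+v(B)$.

**Problem 1 (Subadditive-Prophet).** Buyers $1,\dots,n$ arrive in a fixed order. Their subadditive valuations are independent, with known distributions. On seeing a valuation, the seller irrevocably gives that buyer a set of unsold items.

**Problem 2 (IID Subadditive-Prophet).** The same problem with identically distributed valuations. This is also a special case of random order and of order selection.

**Problem 3 (Adaptive-Order).** An adversary chooses each next buyer as a function of the valuations revealed so far and its own coins. It does not see the seller's coins or allocations. This is the online weight-adaptive adversary of Kleinberg and Weinberg [KW12].

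Let $\mathsf{OPT}$ be the expected welfare of the best allocation in hindsight. An algorithm is $\alpha$-competitive if its expected welfare is at least $\alpha\cdot\mathsf{OPT}$.

**A single item.** Harb [Har23] used Poissonization and sharding to improve many single-item bounds. His $0.6724$ guarantee for random order comes from a blind strategy, which is specified by quantiles of the maximum and is a step function of time. The main single-item constants have since been determined. They are $0.7454\ldots$ for order selection [PT26, Li26, Sin26a] and $0.7226\ldots$ for random order [Sin26b].

**Subadditive buyers.** Feldman, Gravin and Lucier [FGL15] obtained the optimal ratio $1/2$ for the smaller class of XOS valuations. For subadditive valuations on $m$ items, Dütting, Kesselheim and Lucier [DKL20] obtained $\Omega(1/\log\log m)$. Correa and Cristi [CC23] proved the first constant, $1/6-\varepsilon$, by an analysis that does not depend on the order. Kroll, MacRury, Reiffenhäuser and Sundaram [KMRS26] recently reached $1/4$. In the other direction, Cristi and Zhang [CZ26] showed that the optimal ratio is below $1/2$.

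**Blind step strategies.** We study a many-item analogue of Harb's step strategies. Each buyer requests the bundle that a simulated prophet would give her. Conflicts are then resolved separately for each item, without looking at valuations, as in Feige's oblivious rounding [Fei09]. Time is split into $r$ phases, and one bidding rule is used throughout a phase. The rule may use infinitely many samples and may react to earlier phases. Section 2 gives the exact definition.

### Contributions

Our main contribution is a hardness proof that meets the constant $1/4$. It rests on two ideas.

**Covering.** Guarantees for subadditive buyers are usually proved by coupling $k$ runs of an algorithm so that a buyer's $k$ bundles cover her request. We use the converse. If no three typical outputs cover a request, there is a valuation that gives the request value $4$ and every typical output value at most $1$.

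**Planting.** To find an item that three runs all miss, we take a random item and force many earlier buyers in each run to request it. The three numbers of forced requests tend to infinity at different speeds. The order of the speeds depends on how the runs are coupled.

### New results.

1. We bound every blind step strategy.

**Theorem 1.1** (Proof in Section 5). *Fix integers $r,b\ge1$ and $\varepsilon>0$. For all large $n$ and every blind $r$-step strategy for $n$ buyers, there is an IID instance on which the strategy earns at most $(1/4+\varepsilon)\mathsf{OPT}$. The valuations are subadditive and take values in $\{0,1,2,3,4\}$. The bound holds even if the strategy has $b$ copies of each item and the prophet has one.*

2. The bound is attained within the class as $r\to\infty$.

**Theorem 1.2** (Proof in Section 6). *For $r\ge4$ and $n\ge r^2$ IID subadditive buyers, some blind $r$-step strategy is $\frac14(1-\frac3r)$-competitive.*

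3. The ratio $1/4$ survives an adaptive order.

**Theorem 1.3** (Proof in Section 7). *There is a $1/4$-competitive algorithm for Adaptive-Order with independent, not necessarily identical, subadditive buyers.*

| Problem | Bound type | Known to us | New result |
|---|---|---|---|
| Blind step strategies | Upper bound | below $1/2$ for Problem 1 [CZ26] | $1/4$, already for IID buyers |
| Blind step strategies, IID | Lower bound | $1/4$ without the restriction [KMRS26] | $1/4-O(1/r)$ |
| Adaptive-Order | Lower bound | $1/6-\varepsilon$ [CC23] | $1/4$ |

**Remark.** Theorem 1.1 falls short of a hardness result for all online algorithms. It does not cover rules that use valuations beyond the request, or rules that change at every arrival. We make no claims about running time.

**Remark.** The constant $1/4$ for a fixed order belongs to [KMRS26]. Our algorithms combine Feige's use of finite random trees [Fei09] with the scores and the exchange of real and sampled buyers from [CC23]. They may overlap in technique with [KMRS26]. We have not checked whether that algorithm is a step strategy or tolerates an adaptive order.

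### Outline of Framework.

Fix a run, a buyer and an item. The data shared by the whole phase determine the probability $q$ that a requesting buyer bids on the item. If $q$ is not tiny, many forced requests sell the item before our buyer arrives. If $q$ is tiny, our buyer is unlikely to bid.

The requests forced in the other runs interfere with this argument in two ways. They may appear in the shared data and push $q$ down. They may also appear among our buyer's private samples and make her bid anyway. The run escapes only if both happen, with the first effect on a larger scale than its own forced requests and the second on a larger scale still. For three runs, the scales can always be ordered to prevent this. For four they cannot.

**Organization.** Section 2 fixes the model. Section 3 introduces planting on a single run, and Section 4 treats three runs. Section 5 builds the hard instance. Sections 6 and 7 give the algorithms, and Section 8 discusses what remains open.

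## 2. Notation, assumptions, and existing results.

**Notation.** We write $[n]=\{1,\dots,n\}$. The symbol $\operatorname{Lim}$ denotes the limit along a fixed free ultrafilter on the positive integers. It exists for every bounded sequence and extends the ordinary limit. It preserves weak inequalities and commutes with finite sums and continuous functions.

**Assumption 1.** All valuation distributions have finite support.

**Requests.** Given $v_i$, sample the other $n-1$ valuations and choose a uniformly random optimal allocation. The *request* $S_i$ is the bundle of buyer $i$ in it. This is done independently for each buyer. With $p_{ij}=\mathbb P[j\in S_i]$, we have the standard relations
$$
\sum_i p_{ij}\le1\quad\text{for every item }j,\qquad \sum_i\mathbb E[v_i(S_i)]=\mathsf{OPT}. \tag{1}
$$
For IID buyers, $p_{ij}=p_j\le1/n$. A *sample* is the request of a fresh simulated buyer. The *$j$-bit* of a sample or request records whether it contains $j$.

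**Definition 2.1.** A *blind $r$-step strategy* for $n$ IID buyers splits the arrivals into at most $r$ fixed intervals, called phases. It draws a random seed, countably many shared samples, and countably many private samples for each buyer, all independently.

A buyer who requests item $j$ *bids* on it according to a measurable rule that is common to her phase. The rule sees only

- the seed and $p_j$;
- the $j$-bits of the shared samples;
- the $j$-bits of all requests and private samples from earlier phases;
- the $j$-bits of her own private samples.

The item goes to its first bidder. If there are $b$ copies, they go to the first $b$ bidders.

**Standard covering argument.** The following observation underlies [Fei09] and [CC23].

**Lemma 2.1.** *If $T_1\cup\dots\cup T_k\supseteq S$ and $v$ is subadditive, then $\frac1k\sum_i v(T_i)\ge v(S)/k$.*

## 3. Planting Warmup: One Run.

In this section and the next, the samples are fixed and the *item* is random. Fix $\kappa>0$ and $b\ge1$. Let $X=(X_\sigma)$ be a finite family of independent coordinates, each uniform on $[n]$.

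**Definition 3.1.** A *run* consists of

- pairwise disjoint sets of coordinates $C,B_0,B_1,\dots,B_h$, where $h\ge\kappa n$;
- distinct coordinates $\sigma_1,\dots,\sigma_h$ outside these sets, and values $i_1,\dots,i_h\in[n]$;
- events $A_0,\dots,A_h$, where $A_u$ depends only on the coordinates in $C\cup B_u$, and $q=\mathbb P[A_u\mid X_C]$ is the same function of $X_C$ for all $u$.

Its *success event* is
$$
G=A_0\cap\big\{\text{fewer than $b$ indices $u\ge1$ satisfy both }X_{\sigma_u}=i_u\text{ and }A_u\big\}.
$$

Index $0$ stands for the current buyer, and $1,\dots,h$ for earlier buyers of her phase. Buyer $u$ requests the item when $X_{\sigma_u}=i_u$, and is willing to bid when $A_u$ holds.

**Planting.** A *line* of a run is a set of at least $\kappa n/4$ of its pairs $(\sigma_u,i_u)$. To *plant a pick* from a line, choose one of its pairs uniformly and overwrite $X_{\sigma_u}$ with $i_u$. All picks are independent. They may come from lines of different runs on the same coordinates.

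Below, $o(1)$ refers to $n\to\infty$ with the number of picks fixed, uniformly over the runs. For example, two picks share a coordinate with probability $o(1)$.

The first lemma says that planting cannot make a very rare event likely. It is a standard second-moment calculation, of the kind used in [MNSZ22].

**Lemma 3.1.** *Let $\nu$ be the law of $X$ after planting some picks, possibly none. Let $\nu'$ be the law after planting $m$ more. For every event $E$,*
$$
\nu'(E)\le\sqrt{Q_m\,\nu(E)}+o(1),\qquad\text{where } Q_m=(1+4m/\kappa)^m .
$$

*Proof.* Condition on the picks of $\nu$. This gives a product measure $\mu$ in which a bounded number of coordinates are frozen. At a cost of $o(1)$, discard the outcomes in which a new pick shares a coordinate with any other pick. What remains of $\nu'$ has density
$$
f(X)=n^m\,\mathbb P[\text{the new picks are not discarded, and $X$ agrees with them}]
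$$
with respect to $\mu$.

Take two independent copies of the new picks. Let $Z$ count the picks of the second copy whose coordinate occurs in the first. If neither copy is discarded, $X$ agrees with both with probability at most $n^{-(2m-Z)}$. Given the first copy, each pick of the second is counted by $Z$ independently, with probability at most $4m/(\kappa n)$. Hence
$$
\mathbb E_\mu[f^2]\le\mathbb E[n^Z]\le Q_m .
$$
Cauchy–Schwarz gives $\mathbb E_\mu[f\mathbf 1_E]\le\sqrt{Q_m\,\mu(E)}$. Now average over the picks of $\nu$ and use the concavity of the square root. ∎

The constant $Q_m$ does not depend on how many picks $\nu$ already has. We will use this repeatedly.

Write $\beta(K,\eta)=\mathbb P[\mathsf{Bin}(K,\eta)<b]$. For fixed $\eta\in(0,1)$, this tends to $0$ as $K\to\infty$.

**Lemma 3.2.** *Fix a run, a planted law $\nu$, and $\eta\in(0,1)$.*

1. *If $\nu$ includes $K$ picks from a line of this run, then $\nu(G\cap\{q>\eta\})\le\beta(K,\eta)+o(1)$.*
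2. *If no line used by $\nu$ has a coordinate in $B_0$, then $\nu(A_0\cap\{q\le\eta\})\le\eta$.*

*Proof.* For the first claim, let $u_1,\dots,u_K$ be the picked indices. Every other pick lies in at most one set $B_u$. So with probability $1-o(1)$, all picks have distinct coordinates and none lies in $B_{u_1}\cup\dots\cup B_{u_K}$. Condition on such picks and on $X_C$. The $K$ picked buyers all request the item, and the events $A_{u_k}$ are independent with probability $q$ each. The event $G$ requires fewer than $b$ of them to hold.

For the second claim, the coordinates in $B_0$ remain uniform and independent of $X_C$. Thus $\nu(A_0\mid X_C)=q$. ∎

**Simple application.** Plant $K$ picks from a line of a single run. Lemma 3.2 gives $\nu(G)\le\eta+\beta(K,\eta)+o(1)$. For suitable constants $\eta$ and $K$, this is below $1/2$. By Lemma 3.1, the complement of $G$ then has probability bounded away from zero *without* planting. So one run misses a constant fraction of the items.

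## 4. Three Runs.

The next lemma makes no assumption on how the coordinates of different runs overlap.

**Lemma 4.1.** *There are $c>0$ and $n_0$, depending only on $\kappa$ and $b$, such that for $n\ge n_0$ any three runs satisfy*
$$
\mathbb P[G^1\cup G^2\cup G^3]\le1-c .
$$

*Proof.* Suppose not. Then there is a sequence of triples of runs, with $n\to\infty$, along which the probability of the union tends to $1$. We write $\operatorname{Lim}_n$ for the limit along this sequence.

**Choosing the lines.** Classify the pairs of run $i$ by whether their coordinate lies in $B_0^j$, for each of the two runs $j\ne i$. There are four classes. The largest is a line, which we call line $i$.

Line $i$ is *private* to run $j$ if all its coordinates lie in $B_0^j$. Otherwise none does, and it is *public* to run $j$. Pass to a subsequence on which these relations are constant.

If line 1 is private to run 3 and line 2 is public to run 3, exchange the names of runs 1 and 2. After this, each run $j$ has an index $m\in\{0,\dots,j-1\}$ such that
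$$
\text{lines }1,\dots,m\text{ are public to run }j,\quad\text{and lines }m+1,\dots,j-1\text{ are private to it.} \tag{2}
$$
For $j=1,2$ this is automatic, and for $j=3$ we have just arranged it.

**The planting.** Plant $K_i$ picks from line $i$ for $i=1,2,3$. Let $\varphi_j(K_1,K_2,K_3)$ be the $\operatorname{Lim}_n$ of the resulting probability of $G^j$. Lemma 3.1, applied to the event that all three runs fail, gives
$$
\varphi_1+\varphi_2+\varphi_3\ge1\qquad\text{for all }K_1,K_2,K_3. \tag{3}
$$
We contradict (3) by proving, for each $j$, that
$$
\operatorname{Lim}_{K_3}\operatorname{Lim}_{K_2}\operatorname{Lim}_{K_1}\varphi_j=0. \tag{4}
$$

Fix $j$ and drop its superscript. Let $\nu$ plant only lines $1,\dots,j$, and put $\psi=\operatorname{Lim}_n\nu(G)$. Lemma 3.1 gives $\varphi_j\le\sqrt{Q\psi}$, where $Q$ depends only on $K_{j+1},\dots,K_3$. These are sent to infinity last. So it suffices to prove
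$$
\operatorname{Lim}_{K_j}\cdots\operatorname{Lim}_{K_1}\psi=0. \tag{5}
$$
Take $m$ from (2), fix $0<\eta'<\eta<1$, and split $G$ according to the value of $q$.

**Case 1: $q>\eta$.** By Lemma 3.2(1), this part of $G$ has probability at most $\beta(K_j,\eta)+o(1)$.

**Case 2: $q\le\eta'$.** First leave out the private lines $m+1,\dots,j-1$. The remaining lines, including line $j$, avoid $B_0$. By Lemma 3.2(2), the event $A_0\cap\{q\le\eta'\}$ then has probability at most $\eta'$.

Now restore the private lines using Lemma 3.1. This part of $G$ has probability at most $\sqrt{Q'\eta'}+o(1)$, where $Q'$ depends only on $K_{m+1},\dots,K_{j-1}$.

**Case 3: $\eta'<q\le\eta$.** The private lines lie in $B_0$, so they avoid $C$. Line $j$ also avoids $C$. Hence the law of $q$ depends only on the picks from lines $1,\dots,m$. Define
$$
F(x)=\operatorname{Lim}_{K_m}\cdots\operatorname{Lim}_{K_1}\operatorname{Lim}_n\ \nu(q\le x),
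$$
where only $\operatorname{Lim}_n$ is taken if $m=0$. The function $F$ is nondecreasing and does not depend on $K_{m+1},\dots,K_j$. After these limits, this part of $G$ contributes at most $F(\eta)-F(\eta')$.

**Combining the cases.** We have
$$
\operatorname{Lim}_{K_m}\cdots\operatorname{Lim}_{K_1}\psi\ \le\ \beta(K_j,\eta)+\sqrt{Q'\eta'}+F(\eta)-F(\eta').
$$
Let $\eta'\downarrow0$ while $K_{m+1},\dots,K_j$ are still fixed. The bound becomes
$$
\beta(K_j,\eta)+F(\eta)-F(0^+),
$$
which no longer depends on $K_{m+1},\dots,K_{j-1}$. Take the limits in those variables, then in $K_j$, and finally let $\eta\downarrow0$. This proves (5), and hence (4). ∎

## 5. Hardness for IID Buyers.

We now prove Theorem 1.1. Assume $\varepsilon<1$. Put $\kappa=\varepsilon/(2r)$ and $h=\lceil\kappa n\rceil$, and take $c$ and $n_0$ from Lemma 4.1. Fix
$$
n>\max\{n_0,\ 6/c,\ 4r/\varepsilon\}
$$
and a blind $r$-step strategy. We first fix the distribution of requests. We then construct valuations that induce it.

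**Items and requests.** Let $N$ be a large integer, chosen below. Each buyer has a uniformly random *type* in $[N]$. The coordinates are the type profiles $\sigma\in[N]^n$. There is one item $X$ for every assignment of values $X_\sigma\in[n]$ to the coordinates. Define
$$
S_{\sigma,i}=\{X: X_\sigma=i\}.
$$
For fixed $\sigma$, these $n$ bundles partition the items. Bundles with different $\sigma$ always intersect. We say that $S_{\sigma,i}$ has type $\sigma_i$.

A buyer requests a uniformly random bundle of her type. Thus a request is uniform over all pairs $(\sigma,i)$, and it contains any given item with probability exactly $1/n$. The behavior of the strategy is now determined, since it never looks at valuations.

**Typical outcomes.** Call a buyer *late* if at least $h$ buyers precede her in her phase. At most $rh\le3\varepsilon n/4$ buyers are not late.

Consider a late buyer with request $S$. Let $T$ be the set of items in $S$ on which she bids and on which fewer than $b$ of her $h$ immediate predecessors bid. She receives a subset of $T$.

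For a fixed item, the bits of all samples and requests are independent Bernoulli$(1/n)$ variables, whatever $N$ is. So for any $\zeta>0$, each phase's rule can be approximated by a rule that reads the seed and finitely many fixed bits, and that disagrees with it with probability at most $\zeta$. The number of bits read does not depend on $N$.

Define $T'$ in the same way as $T$, using the approximating rule. The late buyer's request is independent of all the bits involved. A union bound over the $h+1\le n$ buyers gives
$$
\mathbb E\big[\,|T\triangle T'|/|S|\,\big]\le n\zeta .
$$

Call the outcome *typical* for this buyer if

1. $|T\triangle T'|\le(c/6)|S|$; and
2. her request, and the finitely many samples and requests read in defining $T'$, all have distinct coordinates $\sigma$.

Choose $\zeta$ small and then $N$ large. By Markov's inequality and a union bound on collisions, the outcome is typical with probability at least $1-\varepsilon/4$.

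Let $\mathcal F$ be the family of all sets $T$ that arise for late buyers in typical outcomes.

**Lemma 5.1.** *No bundle $S_{\sigma,i}$ is covered by three members of $\mathcal F$.*

*Proof.* Let $X$ be uniform in $S=S_{\sigma,i}$. Its coordinates other than $\sigma$ are independent and uniform on $[n]$.

Consider a typical outcome in which the request is $S$. We claim that $\{X\in T'\}$ is the success event of a run. Let $C$ be the set of coordinates read from the shared samples and from earlier phases. Let $B_0,\dots,B_h$ be the sets of coordinates read from the private samples of the buyer and her $h$ predecessors. Let $(\sigma_u,i_u)$ be the requests of these predecessors.

Condition 2 gives the required disjointness. All $h+1$ buyers apply the same rule with the same seed and the same shared bits. Each uses independent Bernoulli$(1/n)$ private bits. So $\mathbb P[A_u\mid X_C]$ does not depend on $u$, which proves the claim.

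Now take three members of $\mathcal F$. Apply Lemma 4.1 to those whose request is $S$, repeating a run if there are only one or two. With condition 1, these members together cover at most a fraction $1-c+3c/6$ of $S$.

Any other member lies inside a different bundle, and so covers at most a fraction $1/n$ of $S$. The total is at most $1-c/2+3/n<1$. ∎

**The valuations.** Let $\operatorname{cov}(A)$ be the least number of members of $\mathcal F$ whose union contains $A$, or $\infty$ if there is no cover. A buyer of type $a$ has valuation
$$
v_a(A)=\begin{cases}4&\text{if $A$ contains a bundle of type $a$},\\ \min\{3,\operatorname{cov}(A)\}&\text{otherwise.}\end{cases}
$$

**Lemma 5.2.** *Each $v_a$ is subadditive, and $v_a(T)\le1$ for all $T\in\mathcal F$.*

*Proof.* Clearly $v_a$ is monotone and $v_a(\emptyset)=0$. The function $\min\{3,\operatorname{cov}\}$ is subadditive and is at most $v_a$. So we need only consider the case where $A\cup B$ contains a bundle of type $a$, but neither $A$ nor $B$ does.

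In that case both sets are nonempty, so both have value at least $1$. If one has value $3$, we are done. Otherwise Lemma 5.1 gives
$$
v_a(A)+v_a(B)=\operatorname{cov}(A)+\operatorname{cov}(B)\ge4 .
$$
Finally, a member of $\mathcal F$ contains no bundle, again by Lemma 5.1. So its value is at most $1$. ∎

*Proof of Theorem 1.1.* Order the buyers in any way, and let $\sigma$ list their types in that order. Giving $S_{\sigma,i}$ to the $i$-th buyer yields welfare $4n$, which is the maximum possible.

Conversely, an allocation of welfare $4n$ gives every buyer a whole bundle of her type. These bundles are disjoint, so they share one $\sigma$ and partition the items. Thus the optimal allocations correspond exactly to the orderings of the buyers. A uniformly random optimal allocation therefore induces the request distribution fixed above, and $\mathsf{OPT}=4n$.

A late buyer with a typical outcome gets value at most $1$. The expected number of other buyers is at most $\varepsilon n$, and each gets at most $4$. So the strategy earns at most $n+4\varepsilon n=(1/4+\varepsilon)\mathsf{OPT}$. ∎

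## 6. A Matching Blind Step Strategy.

We prove Theorem 1.2. Put $s=\lfloor n/r\rfloor$, $R=r-2$ and $\delta=s/n\le1/r$. The first $R$ phases have $s$ buyers each. The remaining buyers form one more phase and never bid.

**Tables.** For $k\in[R]$, a *$k$-table* has two rows of slots, numbered $0$ and $1$, in phases $1,\dots,k$. It has a single row in phases $k+1,\dots,R$. Each row has $s$ slots per phase. A slot in phase $l$ holds a sample and an independent $l$-table. A table is thus a countable tree of independent samples.

**Scores.** Fix an item $j$. A slot has score $0$ if its sample omits $j$. Otherwise its score is $1+L(W)$, where $W$ is the table in the slot and $L(W)$ is its *height*, which we now define.

Let $M_l^a$ be the largest score in row $a$ during phase $l$. At the start of phase $l$ there is a *level* $\ell_l$. One row is the *holder* and the other is the *challenger*. Initially $\ell_1=0$ and row $0$ holds.

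- If the challenger has no score above $\ell_l$ in phase $l$, the level and the holder stay the same.
- Otherwise $\ell_{l+1}=\max(M_l^0,M_l^1)$, and the row attaining this maximum becomes the holder. Ties go to row $0$.

The height of a $k$-table is the maximum of $\ell_k$ and all its scores in phases $k,\dots,R$.

**Lemma 6.1.** *The recursion defining $L(W)$ terminates almost surely.*

*Proof.* Evaluate the phases in order. In a phase $l<k$, inspect the challenger's slots. Inspect the holder's slots only if some challenger's sample contains $j$. In phases $k,\dots,R$, inspect every slot. Make a recursive call for each inspected sample that contains $j$.

Each sample is unread when we decide to inspect it, and it contains $j$ with probability at most $1/n$. So, given everything seen before a call, its expected number of direct recursive calls is at most
$$
(k-1)(\delta+\delta^2)+2\delta+(R-k)\delta\ \le\ (R+1)\delta+(R-1)\delta^2\ <\ r\delta\le1 .
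$$
The expected number of calls decreases geometrically with depth. Their total is therefore finite almost surely. ∎

**Algorithm.** The seed is a fair coin $a\in\{0,1\}$. The real buyers fill row $a$. A real buyer in phase $k$ fills her slot with her request and a private $k$-table. The shared samples fill row $1-a$ in all $R$ phases. The buyer bids on $j$ when both of the following hold.

1. Her score exceeds $\max\{\ell_k,M_k^{1-a},\dots,M_R^{1-a}\}$.
2. Either row $a$ is the challenger, or $M_k^{1-a}>\ell_k$.

This rule reads row $a$ only in earlier phases, apart from her own slot. So it is a blind $r$-step strategy.

**Analysis.** Fix a buyer $t$ in phase $k\le R$, with valuation $v$, request $S$ and private table $W'$. Everything else that affects her can be generated from the coin and an independent $k$-table $W$. In *run $a$*, the earlier real buyers are the slots of row $a$ of $W$ before position $t$. The shared samples are row $1-a$ of $W$, followed by its single row in the later phases. Let $T(W,a;W')$ be the bundle that she receives.

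**Lemma 6.2.** *If $j\in S$ and $L(W')\ge L(W)$ for item $j$, then $j\in T(W,0;W')\cup T(W,1;W')$.*

*Proof.* The score of $t$ exceeds $L(W)$, so condition 1 holds for her in both runs. If nobody bids before her in either run, she gets $j$ in the run where her row is the challenger.

Otherwise, let $l$ be the first phase with an earlier bid in either run. Suppose such a bid occurs in run $a$ and has score $x$. By condition 1, $x$ exceeds every score of row $1-a$ in phases $l,\dots,k$. A bid in phase $l$ of run $1-a$ must exceed $M_l^a\ge x$. So no earlier buyer makes one.

**Case 1: $l<k$.** Conditions 1 and 2 imply that the challenger has a score above $\ell_l$ in phase $l$. After that phase, row $a$ holds and the level is at least $x$. Row $1-a$ stays below $x$ through phase $k$. So it is still the challenger in phase $k$, and no earlier buyer bids in run $1-a$. Buyer $t$ gets $j$ in that run.

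**Case 2: $l=k$.** The item is unsold in run $1-a$. Also $M_k^a\ge x>\ell_k$, so condition 2 holds for $t$ in that run. Again she gets $j$. ∎

*Proof of Theorem 1.2.* For each $j\in S$, either $L(W')\ge L(W)$ or the reverse holds. By Lemma 6.2, the four sets
$$
T(W,0;W'),\quad T(W,1;W'),\quad T(W',0;W),\quad T(W',1;W)
$$
cover $S$. The tables $W$ and $W'$ are IID and independent of $(v,S)$, and the coin is fair. So the expected average value of these four sets equals the expected value that buyer $t$ receives.

By Lemma 2.1 and (1), this is at least $\mathsf{OPT}/(4n)$. The fraction of buyers in the first $R$ phases is
$$
Rs/n\ge(1-2/r)(1-r/n)\ge1-3/r .
$$
Summing over these buyers proves the theorem. ∎

**Remark.** In this coupling, each run has one public line and two private lines. Whichever line is ranked first, the later-ranked run of the opposite pair has a private line ahead of its public one. This is how (2) fails for four runs.

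## 7. Adaptive-Order, Non-IID Case.

We prove Theorem 1.3. The new difficulty is that the adversary orders the real and the simulated buyers differently, so the two rows have no common clock. We give each row its own pointer. We first fix a randomized adversary and let the algorithm depend on it.

**Rows and pairs.** A *row* is obtained by running the adversary on fresh valuations. It lists the buyers in the resulting order, each with a request and an independent private pair. A *pair* consists of two independent rows, numbered $0$ and $1$.

Fix an item $j$. In a row, buyer $t$ has score $0$ if her request omits $j$. Otherwise her score is $1+L_t(W)$, where $W$ is her private pair and $L_t$ is defined below.

**The scan.** Each row of a pair has a pointer at its start. The level is $0$, and pointer $1$ moves first.

The moving pointer passes buyers in the order of its own row. It *examines* a buyer if the other pointer has not yet passed that buyer. An examined buyer whose score exceeds the level is a *record*. The level then rises to her score, and the other pointer takes over. The scan ends when the moving pointer has no buyers left.

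To define $L_t(W)$, pause the scan just before a pointer first passes buyer $t$. Say this is the pointer of row $a$. Consider the buyers other than $t$ whom neither pointer has passed. Then $L_t(W)$ is the maximum of the current level and the scores of these buyers in row $1-a$.

**Lemma 7.1.** *If $p_{tj}>0$, the recursion defining $L_t(W)$ terminates almost surely.*

*Proof.* Reveal each row in its own order. Every buyer $i\ne t$ has her score evaluated in only one of the two rows. That row is chosen before her valuation in it is revealed. So she causes a recursive call with probability at most $p_{ij}$.

By (1), the expected number of direct calls is at most $1-p_{tj}$. Calls are made only for buyers $i$ with $p_{ij}>0$, so all these expectations are bounded by a common constant below $1$. We conclude as in Lemma 6.1. ∎

**Algorithm.** Toss a fair coin $a$. Generate row $1-a$ in advance, and let the real buyers form row $a$. Give $j$ to the last record of the scan, if that record is a real buyer.

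This can be done online. When a real buyer arrives, the scan up to her slot depends only on the real past and the simulated row. If she is a record, the next move of the simulated pointer depends only on which real buyers have arrived. So the algorithm can tell at once whether she is the last record.

*Proof of Theorem 1.3.* Fix buyer $t$, with valuation $v_t$, request $S_t$ and private pair $W'$. These are independent of the history before her arrival. That history and the simulated row can be generated from the coin and an independent pair $W$. Let $T(W,a;W')$ be her bundle when row $a$ supplies the real past.

Suppose that $j\in S_t$ and $L_t(W')\ge L_t(W)$. Let $a$ be the row whose pointer first reaches $t$ in the scan of $W$. Up to that moment, the scan has not used the slot of $t$ in either row.

When row $a$ is real, buyer $t$ is examined and her score exceeds $L_t(W)$. So she is a record. The other pointer then examines only buyers other than $t$ whom neither pointer had passed. Their scores are at most $L_t(W)$. Hence she is the last record, and $j\in T(W,a;W')$.

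As in Section 6, the four sets obtained by varying $a$ and exchanging $W$ with $W'$ cover $S_t$. By Lemma 2.1, buyer $t$ receives at least $\mathbb E[v_t(S_t)]/4$ in expectation. Summing over $t$ gives $\mathsf{OPT}/4$.

It remains to remove the dependence on the adversary. By Assumption 1, there are finitely many deterministic algorithms and finitely many deterministic adversaries. We have shown that every mixture of adversaries admits a response worth $\mathsf{OPT}/4$. The minimax theorem gives one randomized algorithm that earns this against every adversary. ∎

## 8. Conclusion and future work.

For IID subadditive buyers, the best ratio of blind step strategies tends to exactly $1/4$ as $n\to\infty$ and then $r\to\infty$. Neither infinitely many samples nor a constant number of extra copies raises it.

The main open question is whether $1/4$ is optimal for all online algorithms. Our proof uses the restriction to obtain the structure in Definition 3.1. There, many earlier buyers bid with the same conditional probability $q$ as the current buyer, and shared and private data are separate. A general algorithm may treat every arrival and every type differently, and so can violate both properties. Extending Lemma 4.1 to such algorithms is the missing step.
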